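\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Hypersurfaces with harmonic Weyl tensor\\ in irreducible symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hypersurfaces in irreducible symmetric spaces of nonconstant curvature. For all such spaces of dimension at least $13$, we prove that a hypersurface with harmonic Weyl tensor, in particular one with harmonic curvature, is Einstein. This gives a classification of these hypersurfaces. The same conclusion holds for Ricci semi-symmetric hypersurfaces. Outside the complex space forms, where these two statements were known, we also determine all Codazzi tensors on hypersurfaces. The results are local and need no assumption on the shape operator or on the normal vector.
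\end{abstract}

\section{Introduction}

An irreducible Riemannian symmetric space $\hat M$ is an Einstein manifold, but when its curvature is not constant it contains very few Einstein hypersurfaces. Their classification was completed by Nikolayevsky and Park \cite{np}.

The Einstein condition has two classical weakenings (see \cite[Chapter 16]{besse}). A symmetric $(1,1)$-tensor field $S$ on a Riemannian manifold $M$ is a \emph{Codazzi tensor} if
\[
(\nabla_XS)Y=(\nabla_YS)X .
\]
The manifold has \emph{harmonic curvature} if its Ricci tensor is Codazzi. For $\dim M\geq4$, it has \emph{harmonic Weyl tensor} if
\[
\Ric-\frac{\mathrm{scal}}{2(\dim M-1)}\,\mathbb I
\]
is Codazzi. A third weakening is \emph{Ricci semi-symmetry}, which means that $\Ric$ commutes with all curvature operators $R(X,Y)$.

The problem of finding the hypersurfaces with these properties has been studied for one family of ambient spaces at a time. Ki, Nakagawa and Suh \cite{kns} solved it in the complex space forms of complex dimension at least three. Ricci semi-symmetry in complex dimension two was settled by Cui and Hu \cite{cui-hu}. For quaternionic projective spaces, see Lee, P\'erez and Suh \cite{lps}. In rank two, Suh considered harmonic curvature in the complex two-plane Grassmannians \cite{suh1} and in the complex quadrics \cite{suh2}, for Hopf hypersurfaces and under further hypotheses. In general symmetric spaces, the closest works that we know are \cite{np} and the recent paper of Kim, Nikolayevsky and Tojeiro \cite{knt} on locally symmetric hypersurfaces.

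We solve the problem in all but finitely many irreducible symmetric spaces of nonconstant curvature. Call such a space \emph{admissible} if it is simply connected, has dimension at least $10$, and is not $Sp_2$, $Sp_3/U_3$ or the dual of one of these two. The last restriction is empty from dimension $13$ on. We show that, for a hypersurface in an admissible space, each of the three conditions above is equivalent to the Einstein condition (Theorem~\ref{thm:main}). Our argument does not cover the remaining low-dimensional spaces.

By the Ricci identity, a Codazzi tensor satisfies
\begin{equation}\label{eq:comp}
R(X,Y)SZ+R(Y,Z)SX+R(Z,X)SY=0 .
\end{equation}
Following \cite{mm}, we call a symmetric solution $S$ of (\ref{eq:comp}) \emph{compatible}. We evaluate this identity on the highest weight vectors of the complexified isotropy representation that are tangent to the hypersurface. The ambient Jacobi operator of such a vector has rank one, which allows us to treat almost all spaces together.

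In Sect.~2 we describe the curvature of $\hat M$ at a highest weight vector. Sect.~3 contains the equations of a hypersurface and the known classifications that we use. In Sect.~4 we show that tangent highest weight vectors are eigenvectors of every compatible tensor, except possibly in the complex quadrics. This leads in Sect.~5 to a rigidity theorem for compatible tensors. Codazzi tensors and hypersurfaces with harmonic Weyl tensor are classified in Sect.~6.

\section{The irreducible symmetric spaces}

Let $\hat M=G/K$ be an admissible space; our reference for symmetric spaces is \cite{helgason}. Except in Theorems~\ref{thm:np} and \ref{thm:main}, the name of a compact space also stands for its noncompact dual.

Let $\fp$ be the tangent space at a point, $V=\fp\otimes\C$, and $\fg=\fk\oplus V$ the complexified Cartan decomposition. All tensors, including the metric, are extended complex multilinearly, and $\perp$ refers to this extension. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
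\[
(X\wedge Y)Z=\ip YZX-\ip XZY .
\]
Thus $\fk\subset\Lambda^2V$, and $\hat R(X,Y)=-[X,Y]\in\fk$.

\begin{theorem}[{\cite[Theorem 1.2 and Sect.~3]{bo}}]\label{thm:bo}
Let $\mathfrak q\neq\fp$ be a Lie triple system in an irreducible symmetric space of nonconstant curvature.
\begin{enumerate}
\item[(a)] Some maximal abelian subspace of $\fp$ meets $\mathfrak q$ only in $0$.
\item[(b)] The codimension of $\mathfrak q$ is at least two. If it is two, then the space is $\C P^m$, $SU_3/SO_3$ or a complex quadric $Q^m$.
\end{enumerate}
\end{theorem}

Part (b) goes back to Iwahori and Onishchik.

\begin{lemma}\label{lem:rank}
Every nonzero $\omega\in\fk$ has rank at least $2\rk\hat M$ on $V$.
\end{lemma}
\begin{proof}
Write $\omega=\omega_1+i\omega_2$ with $\omega_1,\omega_2$ real. Their common kernel in $\fp$ is a Lie triple system. Choose a maximal abelian subspace $\mathfrak a$ that meets it only in $0$. Since $\fk\mathfrak a\perp\mathfrak a$, for $X\in\mathfrak a\otimes\C$ we have $\ip{[\omega_1,\omega_2]X}{\bar X}=0$, and so $|\omega X|^2=|\omega_1X|^2+|\omega_2X|^2$. Hence $\mathfrak a\otimes\C$ embeds as an isotropic subspace in the symplectic space $V/\ker\omega$.
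\end{proof}

Let $\delta$ be a longest restricted root. Its dual vector $H$ and its root space $\fp_\delta$ span a Lie triple system $\mathfrak s$ of constant curvature, tangent to a Helgason sphere \cite[Chapter VII, \S11]{helgason}. Denote this curvature by $2c\neq0$. Take $X\in\fp_\delta$ with $|X|=|H|$, and put $v=H+iX$. Let $h$ be the multiple of $[v,\bar v]$ with $[h,v]=2v$.

In the algebra $\spn\{v,h,\bar v\}\cong\mathfrak{sl}_2$, the element $h$ is conjugate to the coroot of $\delta$. So its eigenspaces give gradings
\[
V=\bigoplus_{j=-2}^2V_j,\qquad \fk=\bigoplus_{j=-2}^2\fk_j,\qquad \fg_j=\fk_j\oplus V_j,
\]
and $\fg_{\pm2}$ lies in the subalgebra generated by $\mathfrak s$. In particular $V_2=\C v$. We have $\bar V_j=V_{-j}$, and $V_i\perp V_j$ unless $i+j=0$. The maps $\ad v:V_{-1}\to\fk_1$ and $\ad v:\fk_{-1}\to V_1$ are bijective, and $\ad v$ is injective on $\fk_{-2}$.

Let $V_0'=\fk_{-2}v=V_0\cap(\mathfrak s\otimes\C)$, and let $V_0''$ be its orthogonal complement in $V_0$. The space $V_0''$ is nonzero exactly when $\rk\hat M\geq2$. We write $y_j$, $y_0'$ for the components of $y\in V$, and $V_{\geq j}=\bigoplus_{i\geq j}V_i$.

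The line $\C v$ is fixed by a parabolic subalgebra of $\fk$. Hence $\cO=K^\C v$ is the cone over a connected projective manifold $\mathbb P\cO$ on which $K$ is transitive. \emph{Every $v\in\cO$ therefore has gradings as above}, and $V_{\geq j}$ depends algebraically on $v$. Moreover
\begin{equation}\label{eq:tangent}
T_v\cO=V_{\geq1}\oplus V_0',\qquad (T_v\cO)^\perp=\{y\in V:[v,y]=0\}=V_{\geq1}\oplus V_0''.
\end{equation}
If $\hat M$ is not Hermitian, then $\cO$ spans $V$. If it is Hermitian, with complex structure $J$, then $\cO$ spans one of the two eigenspaces $V^\pm$ of $J$, say $V^+$.

Put $d=\dim V_1$. Then $2d$ is the sum of the multiplicities of the roots $\alpha$ with $2\ip\alpha\delta=\ip\delta\delta$. For the classical spaces this gives
\[
\begin{array}{c|ccccc}
\hat M&SU_n/SO_n&SU_n&SU_{2n}/Sp_n&Sp_n/U_n&SO_{2n}/U_n\\
d&n-2&2n-4&4n-8&n-1&2n-4\\ \hline
\hat M&G_p(\R^n)&G_p(\C^n)&G_p(\mathbb H^n)&Sp_n&Spin_n\\
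d&n-4&n-2&2n-4&2n-2&2n-8
\end{array}
\]
and $d\geq4$ for the exceptional spaces other than $G_2/SO_4$. Admissibility thus implies
\[
d\geq3 .
\]

\begin{lemma}\label{lem:curv}
Let $v\in\cO$.
\begin{enumerate}
\item[(a)] For $y\in V$ and $w\in V_{\geq1}$,
\[
\hat R(y,v)w=\hat R(y,w)v=-c\{\ip ywv+\ip yvw\}.
\]
\item[(b)] There are linear maps $\beta:V_{-1}\to V_1\wedge V_0$ and $\beta':V_0'\to\Lambda^2V_1$ such that, for $y\perp v$,
\[
\hat R(v,y)=c\,v\wedge y_{-1}+\beta(y_{-1})+2c\,v\wedge y_0'+\beta'(y_0').
\]
\item[(c)] $\ip{\beta(y)z}{y}=0$ for $y\in V_{-1}$ and $z\in V_0'$.
\item[(d)] If $z\in V_0$ is real and nonzero, then $\fk_1z\neq0$ and $\fk_{-1}z\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\hat R(y,v)v=-2c\ip yvv$. Indeed, both sides vanish on $V_{\geq-1}$, and for $y=\bar v$ this is the curvature of $\mathfrak s$. Differentiate this identity along $\cO$. The direction $w$ gives (a), by $[v,w]=0$ and the Bianchi identity. The direction $z\in V_0'$ gives (c).

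(b) For $y\in V_{-1}$, the grading gives $\hat R(v,y)\in v\wedge V_{-1}+V_1\wedge V_0$, and (a) determines the first component. For $y\in V_0'$, it gives $\hat R(v,y)\in v\wedge V_0+\Lambda^2V_1$, and evaluation at $\bar v$ determines the first component. The other components of $y$ commute with $v$.

(d) If one of these spaces vanishes, so does its conjugate, which is the other. By the invariance of the Killing form, $z$ then commutes with $\fg_1+\fg_{-1}$. The subalgebra generated by this space is a nonzero ideal, stable under the Cartan involution. It is therefore $\fg$, and $z=0$.
\end{proof}

We need explicit formulas in two cases. For $G_2(\C^{m+2})$, $m\geq3$, we have $V^+=\C^2\otimes\C^m$, and $\cO$ consists of the nonzero tensors $a\otimes b$. If $v=e_{11}$ in a unitary product basis $e_{ij}$, then $V_1=\spn\{e_{21},e_{12},\dots,e_{1m}\}$ and
\begin{equation}\label{eq:grass}
\beta(y)=c\sum_{j=2}^m\{\ip y{e_{21}}e_{1j}+\ip y{e_{1j}}e_{21}\}\wedge\bar e_{2j}.
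\end{equation}
For $Q^m$, $m\geq5$, we have $\fp=\R^2\otimes\R^m$, the structure $J$ acts on the first factor, and
\begin{equation}\label{eq:quadric}
\hat R(f\otimes x,g\otimes y)=c\ip fg\,\mathbb I\otimes(x\wedge y)+c\ip xy(f\wedge g)\otimes\mathbb I .
\end{equation}
Fix a null vector $a\in\C^2$ with $\ip a{\bar a}=1$ and $V^+=a\otimes\C^m$. Then $\cO$ consists of the vectors $v=a\otimes b$ with $b\neq0$ null. For such a vector put $v^\circ=\bar a\otimes b$. We have $V_1=a\otimes\{b,\bar b\}^\perp$, $V_0'=0$, and $V_0$ is spanned by $v^\circ$ and its conjugate. For $u\perp b$,
\begin{equation}\label{eq:quadric2}
\hat R(v,\bar a\otimes u)=c\,v\wedge(\bar a\otimes u)+c\,v^\circ\wedge(a\otimes u).
\end{equation}

\begin{lemma}\label{lem:beta}
Suppose $\hat M\neq\C P^m$, and let $0\neq y\in V_{-1}$. Then $\beta(y)\neq0$. If $\beta(y)$ is decomposable, then $\hat M$ is $\mathbb HP^m$, $Q^m$ or $G_2(\C^{m+2})$. In the last case $y\perp e_{21}$ and $\beta(y)\in e_{21}\wedge V_0$.
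\end{lemma}
\begin{proof}
For $G_2(\C^{m+2})$ and $Q^m$ use (\ref{eq:grass}) and (\ref{eq:quadric2}). In the other spaces, suppose that $\beta(y)$ is zero or decomposable. Then $\omega=\hat R(v,y)\in\fk_1$ is nonzero and nilpotent, has rank at most four, and kills a complex hyperplane of $V_0$. By Lemma~\ref{lem:rank}, $\rk\hat M\leq2$. Eight cases remain.

A nonzero real $z\in V_0'$ is conjugate to a multiple of $H$ under $\exp[\mathfrak s,\mathfrak s]$. This group preserves $\fg_1+\fg_{-1}$, on which $\ad H$ is invertible. Hence $\beta(y)z=\omega z\neq0$. This proves $\beta(y)\neq0$ for $\mathbb HP^m$. It also shows $\dim V_0'\leq2$, which excludes $\mathbb OP^2$, $SU_6/Sp_3$ and $E_6/F_4$, where $\dim V_0'=6,3,7$.

For $G_2$, $SO_{10}/U_5$ and $E_6/Spin_{10}U_1$, the closure of the orbit of $\omega$ contains a long root vector of $[\fk,\fk]$. This vector has rank $6,6,8$ on $V$ respectively, a contradiction.

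Finally, for $G_2(\mathbb H^{m+2})$, $m\geq2$, we have $V=\C^4\otimes\C^{2m}$ and $\omega=X\otimes\mathbb I+\mathbb I\otimes Y$, where each of $X,Y$ is zero or nilpotent of rank two. Both summands lie in the closure of the orbit of $\omega$, so $\omega$ has rank at least eight.
\end{proof}

\section{Hypersurfaces in $\hat M$}

Let $M$ be a connected smooth hypersurface in $\hat M$, with local unit normal $N$ and shape operator $AX=-\hat\nabla_XN$. With $\top$ denoting the tangential part, the equations of Gauss and Codazzi read
\begin{align}
R(X,Y)&=\hat R(X,Y)^\top+AX\wedge AY,\label{eq:gauss}\\
\ip{\hat R(X,Y)Z}N&=\ip{(\nabla_XA)Y-(\nabla_YA)X}Z.\label{eq:codazzi}
\end{align}
If $\hat M$ is Hermitian, we put $\xi=-JN$, $\eta=\ip\xi\cdot$, $\phi X=(JX)^\top$ and $\cC=\ker\eta\subset TM$. Then $\nabla_X\xi=\phi AX$. We also write $\cC^+=V^+\cap N^\perp$. In $Q^m$, the normal is called \emph{principal} if it has the form $f\otimes e$.

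The next lemma is a form of the theorem of Derdzi\'nski and Shen \cite{ds}; see also \cite{mm}.

\begin{lemma}\label{lem:ds}
Let $E$ be an eigenspace of a compatible tensor $S$, and $F$ its orthogonal complement in the tangent space of $M$. Then the involution $\sigma$ equal to $1$ on $E$ and $-1$ on $F$ is compatible, and
\begin{equation}\label{eq:split}
R(E,E)F=0,\qquad R(F,F)E=0 .
\end{equation}
\end{lemma}
\begin{proof}
In an orthonormal eigenbasis, (\ref{eq:comp}) reads $s_kR_{ijkl}+s_iR_{jkil}+s_jR_{kijl}=0$. Adding the same equation for $(j,i,l,k)$ gives $(s_k+s_l-s_i-s_j)R_{ijkl}=0$. If one of $R_{ijkl},R_{jkil},R_{kijl}$ is nonzero, then two are, and so two of $s_i,s_j,s_k$ coincide. Any function of these eigenvalues then agrees on them with an affine function. Hence every function of $S$, in particular $\sigma$, is compatible. Comparing (\ref{eq:comp}) for $\sigma$ with the Bianchi identity gives (\ref{eq:split}).
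\end{proof}

Let $M_0$ be the open dense subset of $M$ on which the dimension of the centralizer $\{X\in\fp:[X,N]=0\}$ is locally constant. For the complex Grassmannians of rank two, the following lemma corresponds to \cite[Lemmas 3.1 and 3.6]{lee-loo}.

\begin{lemma}\label{lem:kernel}
At a point of $M_0$, if $X,Y,Y'$ commute with $N$, then $A\hat R(Y,Y')X=0$. In particular:
\begin{enumerate}
\item[(a)] if $v\in\cO$ and $[v,N]=0$, then $Av=0$;
\item[(b)] if $\hat M=Q^m$ and $N=f\otimes e$, then $A(Jf\otimes e^\perp)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $X$ to a section of the centralizer. Differentiating $\hat R(X,N)=0$ gives $\hat R(X,AZ)=\hat R(\hat\nabla_ZX,N)$ for $Z\in TM$. Since $\hat R(Y,Y')N=0$, the vector $\hat R(Y,Y')X$ is tangent and orthogonal to every $AZ$. For (a), note that $v$ is a multiple of $\hat R(v,\bar v)v$. For (b), use (\ref{eq:quadric}).
\end{proof}

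We close this section with two known results.

\begin{theorem}[{\cite{kns}; see also \cite[Sect.~6]{nr}}]\label{thm:kns}
A nonflat complex space form of complex dimension at least three contains no real hypersurface that has harmonic Weyl tensor or is Ricci semi-symmetric.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1 and 2]{np} and the references there}]\label{thm:np}
A connected hypersurface in an admissible space is Einstein if and only if it is an open part of one of the following:
\begin{enumerate}
\item[$(A)$] a geodesic sphere of radius $r$ in $\mathbb HP^m$, with $\cos r=(1-2m)/(1+2m)$;
\item[$(B)$] a geodesic sphere of radius $r$ in $\mathbb OP^2$, with $\cos r=-5/11$;
\item[$(C)$] in a space of noncompact type and rank at least two, identified with the solvable group of an Iwasawa algebra $\mathfrak a\oplus\mathfrak n$, the subgroup with Lie algebra $(\mathfrak a\ominus\R Z)\oplus\mathfrak n$, where $0\neq Z\in\mathfrak a$ and $\operatorname{tr}(\ad Z|_{\mathfrak n})=0$.
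\end{enumerate}
In $(A)$ and $(B)$ the sectional curvature is normalized to lie in $[1/4,1]$.
\end{theorem}

\section{Compatible involutions on hypersurfaces in $\hat M$}

In this section and the next, $\hat M$ is admissible and is not a complex space form. Fix a point of $M_0$ and a compatible involution $\sigma$ of the tangent space there. Put
\[
T=N^\perp\subset V,\qquad \gamma=\sigma A-A\sigma .
\]
The operator $\gamma$ is real and skew-symmetric, and it anticommutes with $\sigma$. The sign $\equiv$ denotes congruence modulo $N\wedge V$. For $v\in\cO\cap T$, define
\[
U=V_{\geq1}\cap T,\qquad \alpha(w)=\ip{Av}w,\qquad \tau(w)=\ip{\sigma v}w\qquad(w\in U).
\]
The space $U$ is totally isotropic, contains $v$, and has dimension at least $d$.

\begin{lemma}\label{lem:basic}
For $v\in\cO\cap T$ and $w,w'\in U$,
\begin{gather}
\hat R(v,\sigma w)\equiv c(v\wedge\sigma w+w\wedge\sigma v)+\alpha(w)\gamma+Av\wedge\gamma w,\label{eq:one}\\
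c\{\tau(w)w'-\tau(w')w\}=\alpha(w)\gamma w'-\alpha(w')\gamma w+\ip{\gamma w}{w'}Av.\label{eq:two}
\end{gather}
If $\alpha=0$, then $\tau=0$, and either $Av=0$ or $\gamma U\subset U^\perp$.
\end{lemma}
\begin{proof}
Put $DY=R(Y,w)v$. Pairing (\ref{eq:comp}) for $(Y,Z,w)$ with $v$ gives $R(v,\sigma w)=\sigma D-D^t\sigma$. By (\ref{eq:gauss}) and Lemma~\ref{lem:curv}(a),
\[
DY=-c\{\ip Ywv+\ip Yvw\}+\alpha(w)AY-\ip Y{Av}Aw .
\]
Hence
\[
\hat R(v,\sigma w)^\top+Av\wedge A\sigma w=c(v\wedge\sigma w+w\wedge\sigma v)+\alpha(w)\gamma+Av\wedge\sigma Aw,
\]
which is (\ref{eq:one}). Applying it to $w'$ and using Lemma~\ref{lem:curv}(a) again gives (\ref{eq:two}).

If $\tau\neq0$, the left-hand sides of (\ref{eq:two}) span $\ker\tau$, which has dimension at least two. If $\alpha=0$, the right-hand sides lie in $\C Av$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:singular}
If $v\in\cO$ and $[v,N]=0$, then $V_{\geq1}$ is contained in an eigenspace of $\sigma$.
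\end{lemma}
\begin{proof}
Since $N$ is real, (\ref{eq:tangent}) gives $N\in V_0''$. So $U=V_{\geq1}$ and $\rk\hat M\geq2$. By Lemmas~\ref{lem:kernel} and \ref{lem:basic}, $Av=0$ and $\tau=0$.

We claim that $\hat R(v,y)=0$ whenever $y\perp v$ and $\hat R(v,y)\in v\wedge V+N\wedge V$. By Lemma~\ref{lem:curv}(b), we have $\beta(y_{-1})\in V_1\wedge N$ and $\beta'(y_0')=0$. In (\ref{eq:grass}) and (\ref{eq:quadric2}), the factors from $V_0$ lie in $V^-$, whereas $N\notin V^-$. So Lemma~\ref{lem:beta} gives $y_{-1}=0$. Then $\hat R(v,y)$ has rank at most two, and it vanishes by Lemma~\ref{lem:rank}.

Apply the claim to (\ref{eq:one}). For $w=v$ we get $\sigma v=\lambda v$. For arbitrary $w\in U$ we then get $\sigma w-\lambda w\in\C v$. As $\sigma$ is diagonalizable, $\sigma w=\lambda w$.
\end{proof}

The set $\cO\cap T$ has pure codimension one in $\cO$. Call an irreducible component $\Sigma$ of it \emph{simple} if $[v,N]\neq0$ for some $v\in\Sigma$. By (\ref{eq:tangent}), this means that the function $\ip N\cdot$ has a simple zero along $\Sigma$. The word \emph{generic} refers to the Zariski topology of $\Sigma$.

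\begin{lemma}\label{lem:generic}
Let $v$ be a generic point of a simple component $\Sigma$.
\begin{enumerate}
\item[(a)] $U\subset T_v\Sigma=T_v\cO\cap T$, $N_{-1}\neq0$, $\dim U=d$ and $U^\perp=V_{\geq0}\oplus\C N$.
\item[(b)] Suppose that $y\perp v$ and $\hat R(v,y)\equiv\Omega$, where $\Omega\in v\wedge V+\Lambda^2V_{\geq0}$. Then $\hat R(v,y)-\Omega\in\C\,v\wedge N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only $N_{-1}\neq0$ needs proof. Otherwise $N\perp V_{\geq1}$ for all $v\in\Sigma$. As $N$ is real, this means $N\in V_0$, that is, $\hat R(v,\bar v)N=0$ on $\Sigma$. Differentiating in the directions $w$ and $iw$, where $w\in V_1\subset T_v\Sigma$, gives $\hat R(v,\bar w)N=0$. So $\fk_1N=0$, contrary to Lemma~\ref{lem:curv}(d).

(b) The difference has the form $N\wedge n$. Its image in $\Lambda^2(V/\C v)$ lies in $\Lambda^2(V_{\geq0}/\C v)$. Since $N\notin V_{\geq0}$, this image is zero.
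\end{proof}

For $y\in U^\perp$, we denote by $\tilde y$ the vector of $V_{\geq0}$ with $y-\tilde y\in\C N$.

\begin{lemma}\label{lem:caseI}
Let $\Sigma$ be a simple component on which $\ip{Av}v$ does not vanish identically. Then $\Sigma$ consists of eigenvectors of $\sigma$, or $\hat M=Q^m$.
\end{lemma}
\begin{proof}
Take $v$ generic and put $U_0=\ker\alpha$. Then $U=\C v\oplus U_0$, $\dim U_0\geq2$, and $w\mapsto w_1$ is injective on $U_0$.

For $w,w'\in U_0$, pairing (\ref{eq:two}) with $v$ gives $\ip{\gamma w}{w'}=0$. Then (\ref{eq:two}) gives $\tau|_{U_0}=0$, so $\tau=t\alpha$ for some $t\in\C$. Equation (\ref{eq:two}) for the pair $(v,w)$ now shows that
\[
\gamma w-ctw\in\C Av,\qquad w\in U_0 .
\]
As $\dim U_0\geq2$, the number $ct$ is an eigenvalue of $\gamma$. Thus $t\in i\R$.

Put $y=\sigma v-tAv\in U^\perp$. By (\ref{eq:one}) and Lemma~\ref{lem:generic}(b),
\begin{equation}\label{eq:I}
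\hat R(v,\sigma w)=c(v\wedge\sigma w+w\wedge\tilde y),\qquad w\in U_0 .
\end{equation}
There is no term $v\wedge N$ here, because $N_{-1}\neq0$ and the two sides have the same component in $v\wedge V_{-1}$. In particular
\begin{equation}\label{eq:Ibeta}
\beta((\sigma w)_{-1})=c\,w_1\wedge\tilde y_0 .
\end{equation}

Suppose $\tilde y_0=0$. Then $(\sigma w)_{-1}=0$ by Lemma~\ref{lem:beta}. The component of (\ref{eq:I}) in $v\wedge V_0$ gives $2(\sigma w)_0'=(\sigma w)_0$, so $(\sigma w)_0=0$. Hence both sides of (\ref{eq:I}) vanish for all $w\in U_0$. It follows that $\tilde y=\lambda v$ and $(\sigma-\lambda)U_0\subset\C v$ for some $\lambda$. So $\lambda$ is an eigenvalue of $\sigma$, that is, $\lambda=\pm1$. Since $y$ and $v$ are tangent, $(\sigma-\lambda)v=tAv$. On pairing with $\bar v$, the left side becomes real and the right side imaginary, so both vanish. As $\sigma-\lambda$ is semidefinite, $\sigma v=\lambda v$.

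Suppose $\tilde y_0\neq0$. In (\ref{eq:Ibeta}) the vector $w_1$ ranges over a space of dimension at least two. By Lemma~\ref{lem:beta}, $\hat M$ is $Q^m$ or $\mathbb HP^m$. In the latter case $V_0=V_0'$, and Lemma~\ref{lem:curv}(c) gives $\ip w{\sigma w}=0$ on $U_0$. Then $\sigma U_0\subset U^\perp$, so $(\sigma w)_{-1}\in\C N_{-1}$ for all $w\in U_0$. This contradicts (\ref{eq:Ibeta}), whose right side is injective in $w$.
\end{proof}

\begin{lemma}\label{lem:caseII}
Let $\Sigma$ be a simple component on which $\ip{Av}v=0$. For generic $v\in\Sigma$, there is $\mu\in\C$ such that
\begin{equation}\label{eq:II}
\hat R(v,\sigma v)=\mu\hat R(v,N)\equiv2c\,v\wedge\sigma v+Av\wedge\gamma v .
\end{equation}
If $\Sigma$ does not consist of eigenvectors of $\sigma$, then $\hat M=Q^m$, and for generic $v$ either $\mu\neq0$ or $\sigma v\in\spn\{v,v^\circ\}$.
\end{lemma}
\begin{proof}
Differentiating along $\Sigma$ gives $\alpha=0$, and so $\tau=0$. In particular $\ip{\sigma v}v=0$ on $\Sigma$. Hence $\sigma v\perp T_v\Sigma$, which means that $\sigma v-\mu N\in V_{\geq1}\oplus V_0''$ for some $\mu$. Now (\ref{eq:II}) is (\ref{eq:one}) for $w=v$. For the rest of the proof, assume that the generic $v$ is not an eigenvector.

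\medskip
\emph{Suppose $\mu\neq0$ generically.} By Lemma~\ref{lem:basic}, $Av\wedge\gamma v$ is congruent to an element of $\Lambda^2V_{\geq0}$ of rank at most two. By Lemma~\ref{lem:generic}(b), $\hat R(v,N)$ is decomposable modulo $v\wedge V$. So it has rank at most four, and its part of lowest degree modulo $v\wedge V$, namely $\beta(N_{-1})$, is decomposable. We exclude two of the three spaces in Lemma~\ref{lem:beta}.

For $\mathbb HP^m$, $m\geq3$, we have $V=\C^2\otimes\C^{2m}$ and $v=a\otimes b$, and $N$ is a tensor of rank two. The $\mathfrak{sp}_1$-component of $\hat R(v,N)$ vanishes only if $N\perp\C^2\otimes b$, a condition of codimension two in $\cO$. So for generic $v\in\Sigma$ this component is a nonzero nilpotent element. Then $\hat R(v,N)$ has block form $\left(\begin{smallmatrix}X&\mathbb I\\0&X\end{smallmatrix}\right)$ and rank at least $2m>4$, a contradiction.

For $G_2(\C^{m+2})$, Lemma~\ref{lem:beta} gives $N\perp\C^2\otimes b$ for all $a\otimes b\in\Sigma$. As $\Sigma$ has codimension one, the $V^+$-component of $N$ is a tensor $f\otimes e$ of rank one, and $b$ is Hermitian orthogonal to $e$. Choose $a'\neq0$ Hermitian orthogonal to $f$. Then $a'\otimes b$ commutes with $N$. By Lemma~\ref{lem:singular} at this vector, $\sigma$ is scalar on $\C^2\otimes b$, contrary to our assumption. Hence $\hat M=Q^m$.

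\medskip
\emph{Suppose $\mu=0$ generically.} By (\ref{eq:II}), the plane $P=\spn\{v,\sigma v\}$ is also spanned by $Av$ and $\gamma v$. It is therefore invariant under $\sigma$, $A$ and $\gamma$. Also $Av\neq0$, so $\gamma U\subset U^\perp$. With $Av=pv+q\sigma v$, equation (\ref{eq:one}) becomes
\begin{equation}\label{eq:IIw}
\hat R(v,\sigma w)\equiv v\wedge(c\sigma w+p\gamma w)+\sigma v\wedge(q\gamma w-cw).
\end{equation}
We claim that
\begin{equation}\label{eq:nonzero}
\hat R(v,\sigma w)\neq0,\qquad w\in U\setminus P .
\end{equation}
Otherwise both vectors in parentheses in (\ref{eq:IIw}) lie in $P$. The class of $w$ in $T/P$ is then an eigenvector of both $\gamma$ and $\sigma$, with nonzero eigenvalues. This is impossible because they anticommute.

Assume that $\sigma v\in V_{\geq1}$ for all $v\in\Sigma$. Then $P\subset U$. Moreover $q\neq0$ for generic $v$: otherwise $\Sigma$, and with it $U$, lies in one eigenspace of $A$, which gives $\gamma v=0$. A curve in $\Sigma$ through $v$ with velocity $w\in U$ has the form $k(s)v$, with $k(s)\in K^\C$, $k(0)=1$ and $k'(0)\in\fk_{\geq-1}$. Differentiating $\sigma k(s)v\in k(s)V_{\geq1}$ gives $\sigma w\in V_{\geq0}$. Replace $\gamma w$ by $g=\widetilde{\gamma w}$ in (\ref{eq:IIw}). As in (\ref{eq:I}), the congruence becomes an equality. Its component in $V_1\wedge V_0$ gives $g_0=0$. Its component in $v\wedge V_0$ then gives $2(\sigma w)_0'=(\sigma w)_0$. So $\sigma U\subset V_{\geq1}$. This contradicts (\ref{eq:nonzero}), as $\dim U\geq3$.

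Therefore $(\sigma v)_0$ is a nonzero vector of $V_0''$ for generic $v$. So $\rk\hat M\geq2$ and $P\cap U=\C v$. The left side of (\ref{eq:IIw}) has no component in $\Lambda^2V_0$. By Lemma~\ref{lem:generic}(b), there is thus a linear map $\ell:U\to V_1$ with
\[
\hat R(v,\sigma w)-\sigma v\wedge\ell(w)\in v\wedge V .
\]
By Lemma~\ref{lem:rank} and (\ref{eq:nonzero}), $\ker\ell\subset\C v$, so $\ell$ has rank at least two. Since $\beta((\sigma w)_{-1})=(\sigma v)_0\wedge\ell(w)$, Lemma~\ref{lem:beta} gives $\hat M=Q^m$, and (\ref{eq:quadric2}) gives $(\sigma v)_0\in\C v^\circ$. In this space $\beta'=0$, so $(\sigma v)_1\wedge\ell(w)=0$ for all $w$. Hence $(\sigma v)_1=0$.
\end{proof}

For $\hat M=Q^m$, put
\[
W=\{u\in\R^m:\R^2\otimes u\perp N\},\qquad \cQ=\R^2\otimes W\subset\cC .
\]
The dimension of $W$ is $m-1$ if $N$ is principal and $m-2$ otherwise. In both cases it is at least three.

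\begin{lemma}\label{lem:L}
If $\hat M=Q^m$, then $\sigma=L\otimes\mathbb I$ on $\cQ$ for a symmetric involution $L$ of $\R^2$.
\end{lemma}
\begin{proof}
Write $N=a\otimes\bar\nu+\bar a\otimes\nu$, so that $\cC^+=a\otimes\nu^\perp$. The quadratic form $\ip bb$ has rank at least three on $\nu^\perp$. Hence $\Sigma=\cO\cap T$ is irreducible and simple, and it spans $\cC^+$. If it consists of eigenvectors, then $\sigma=\pm\mathbb I$ on $\cC$. Assume that it does not. It suffices to find a real $L$ with $\sigma=L\otimes\mathbb I$ on $\cQ$.

\medskip
\emph{Suppose $\ip{Av}v\neq0$ generically.} In the proof of Lemma~\ref{lem:caseI} we then have $\tilde y_0\neq0$. Let $w=a\otimes u\in U_0$. By (\ref{eq:Ibeta}) and (\ref{eq:quadric2}), $\tilde y_0=-\kappa v^\circ$ with $\kappa\neq0$, and $\sigma w-\kappa\,\bar a\otimes u\in V_{\geq0}$. The component of (\ref{eq:I}) in $\Lambda^2V_1$ gives $\tilde y_1=0$. Thus $\tilde y=\lambda v-\kappa v^\circ$, and (\ref{eq:I}) reduces to
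\begin{equation}\label{eq:Q1}
\sigma w-(\lambda a+\kappa\bar a)\otimes u\in\C v,\qquad w=a\otimes u\in U_0 .
\end{equation}
The vector in (\ref{eq:Q1}) is zero for some $w\neq0$. Pairing with $\bar w$ shows that $\lambda$ is real. Also $\lambda$ and $\kappa$ are eigenvalues of the two components of the fixed linear map $u\mapsto\sigma(a\otimes u)$. So $(\lambda,\kappa,t)$ takes finitely many values, and one value occurs on a Zariski dense subset $\Sigma'$ of $\Sigma$. The formula for $\tilde y$ is linear in $v\in\Sigma'$, and therefore
\begin{equation}\label{eq:Q2}
\sigma w-tAw-(\lambda a-\kappa\bar a)\otimes u\in\C N,\qquad w=a\otimes u\in\cC^+ .
\end{equation}
Pair this with $\bar w$ and separate real and imaginary parts. We get
\[
\ip{\sigma w}{\bar w}=\lambda\ip w{\bar w},\qquad t\ip{Aw}{\bar w}=0,\qquad w\in\cC^+ .
\]
By the first identity, polarized, the vector in (\ref{eq:Q1}) is orthogonal to $\bar v$. So it is zero for all $v\in\Sigma'$ and $w\in U_0$. Comparison with (\ref{eq:Q2}) shows that $t\neq0$. Hence $\ip{AX}X+\ip{AJX}{JX}=0$ for $X\in\cC$.

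If $N$ were principal, this and Lemma~\ref{lem:kernel}(b) would give $\ip{A\cC}{\cC}=0$, contrary to $\ip{Av}v\neq0$. So $\dim W=m-2$. For $w=a\otimes u\in U_0$, both $w$ and $\sigma w=(\lambda a+\kappa\bar a)\otimes u$ are tangent, so $u\in W^\C$. Counting dimensions gives $U_0=a\otimes(W^\C\cap b^\perp)$ whenever $v=a\otimes b\in\Sigma'$ and $b\not\perp W$. These spaces span $a\otimes W^\C$. So the real map $L$ with $La=\lambda a+\kappa\bar a$ has the required property.

\medskip
\emph{Suppose $\ip{Av}v=0$ on $\Sigma$.} Let $\pi$ denote the orthogonal projection onto $W$, and also that onto $\cQ$. We claim that
\begin{equation}\label{eq:Q3}
\pi\sigma v\in\C^2\otimes\pi b\qquad\text{for generic }v=a\otimes b\in\Sigma .
\end{equation}
By Lemma~\ref{lem:caseII} we may assume $\mu\neq0$. By (\ref{eq:quadric2}) and (\ref{eq:II}),
\[
c\,v\wedge(\mu\,\bar a\otimes\nu-2\sigma v)+c\mu\,v^\circ\wedge(a\otimes\nu)\equiv Av\wedge\gamma v .
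\]
The vectors $v,v^\circ,a\otimes\nu,N$ are independent when $\pi b\neq0$. Taking the exterior square shows that $\mu\,\bar a\otimes\nu-2\sigma v$ lies in their span. Since $\pi\nu=0$, this proves (\ref{eq:Q3}).

Write $\pi\sigma(a\otimes b)=a\otimes B_1b+\bar a\otimes B_2b$ for $b\in\nu^\perp$. The quadratic map $B_ib\wedge\pi b$ vanishes on the irreducible cone $\ip bb=0$. So it equals $\ip bb\Omega_i$ for a constant $\Omega_i\in\Lambda^2W^\C$. Then $\Omega_i\wedge\pi b=0$ for all $b$, and $\Omega_i=0$ because $\dim W\geq3$. So each $B_i$ is a constant multiple of $\pi$. This means that $\pi\sigma=(L\otimes\mathbb I)\pi$ on $\cC$ for a real $L$, which is symmetric because $\sigma$ is.

By transposition, $\sigma X=(L\otimes\mathbb I)X+\eta(\sigma X)\xi$ for $X\in\cQ$. Since $\sigma$ is an isometry, the operator $(\mathbb I-L^2)\otimes\mathbb I$ on $\cQ$ has the quadratic form $\eta(\sigma X)^2$. Its rank is at most one and is a multiple of $\dim W$. So it vanishes, and $\eta(\sigma X)=0$.
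\end{proof}

\section{Compatible tensors on hypersurfaces in $\hat M$}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:comp}
Let $M$ be a hypersurface in an admissible space $\hat M$ that is not a complex space form. Let $S$ be a smooth compatible tensor field on $M$. If $S$ is not a multiple of $\mathbb I$ at some point, then $\hat M$ is $Q^m$ or its dual, and at that point $N$ is principal and
\[
S=\lambda\mathbb I+\mu\,\xi\otimes\eta,\qquad\lambda,\mu\in\R .
\]
\end{theorem}

\begin{remark}
For the Ricci tensor of a hypersurface in quaternionic projective space, this follows from \cite{lps}.
\end{remark}

Work on a connected open subset of $M_0$ on which the eigenvalues of $S$ have constant multiplicities and $S$ is not scalar. Let $E$ be an eigenbundle, and let $F$ and $\sigma$ be as in Lemma~\ref{lem:ds}. Both $E$ and $F$ are nonzero. Their roles in the next three lemmas are symmetric.

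\begin{lemma}\label{lem:nonquadric}
If $\hat M\neq Q^m$, then $\hat M$ is Hermitian and one of $E,F$ is $\R\xi$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:singular}, \ref{lem:caseI} and \ref{lem:caseII}, $\cO\cap T\subset E^\C\cup F^\C$. A hyperplane section of $\mathbb P\cO$ is connected \cite[Corollary III.7.9]{hartshorne}. So we may assume $\cO\cap T\subset E^\C$. Let $Z\in F$. We show that the rational function $\ip Z\cdot/\ip N\cdot$ on $\mathbb P\cO$ has no poles. This is clear along the simple components.

Let $v$ be a generic point of a component $\Sigma$ that is not simple. Then $N\in V_0$. The Hessian of $\ip N\cdot$ at $v$ is given on $V_1$ by
\[
(\omega v,\omega'v)\mapsto-\ip{\omega N}{\omega'v},\qquad\omega,\omega'\in\fk_{-1},
\]
and it is nonzero by Lemma~\ref{lem:curv}(d). Hence $\ip N\cdot$ vanishes to order exactly two along $\Sigma$, and $T_v\cO=T_v\Sigma+V_1$. By Lemma~\ref{lem:singular}, $V_1\subset E^\C$, so $Z\perp T_v\cO$. Thus $\ip Z\cdot$ vanishes to order at least two along $\Sigma$.

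The function is therefore a constant $k$, and $Z-kN\perp\spn\cO$. If $\hat M$ is not Hermitian, this forces $Z=0$, whereas $F\neq0$. In the Hermitian case $Z$ and $kN$ have the same $V^-$-component. So $Z\in\spn\{N,JN\}$, and $Z\in\R\xi$.
\end{proof}

\begin{lemma}\label{lem:quadric}
If $\hat M=Q^m$, then one of $E,F$ is $\R\xi$.
\end{lemma}
\begin{proof}
Let $L$ be as in Lemma~\ref{lem:L}, and let $f,f'$ be an orthonormal eigenbasis of $L$.

Suppose first that $L$ is scalar, say $\cQ\subset E$. Given $Z\in F$, choose a unit vector $u\in W$ with $\R^2\otimes u\perp AZ$. By (\ref{eq:split}), (\ref{eq:gauss}) and (\ref{eq:quadric}),
\[
0=R(f\otimes u,f'\otimes u)Z=\pm c\,\phi Z .
\]
Hence $F=\R\xi$.

It remains to exclude the case $f\otimes W\subset E$, $f'\otimes W\subset F$. Here both bundles have rank at least three, so the same case occurs at all nearby points. Let $X=f\otimes x+f'\otimes x'\in E$. Then $x'\perp W$. For $u,u'\in W$, the equation $R(X,f\otimes u)(f'\otimes u')=0$ reads
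\begin{equation}\label{eq:refl}
c\{f'\otimes(x\wedge u)u'\}^\top+\{AX\wedge A(f\otimes u)\}(f'\otimes u')=0 .
\end{equation}
Taking $X\in f\otimes W$, we see that $A$ maps $f\otimes\Pi$ onto $f'\otimes\Pi$ for every plane $\Pi\subset W$. The same holds with $f$ and $f'$ exchanged. As $\dim W\geq3$ and $A$ is symmetric, it follows that
\[
A(f\otimes u)=\rho f'\otimes u,\qquad A(f'\otimes u)=\rho f\otimes u\qquad(u\in W),
\]
and (\ref{eq:refl}) gives $\rho^2=-c$. By Lemma~\ref{lem:kernel}(b), $N$ is not principal. So $N=f\otimes n_1+f'\otimes n_2$, where $n_1,n_2$ is a basis of $W^\perp$. Let $n^1,n^2\in W^\perp$ be the dual basis.

From now on let $X\in E\cap\cQ^\perp$. Then (\ref{eq:refl}) with $u=u'$ gives
\begin{equation}\label{eq:AX}
AX=\rho\{f'\otimes x-\ip x{n_2}N\}.
\end{equation}
Locally $T\hat M$ is the tensor product of two Euclidean bundles with metric connections, and $f,f',W$ are smooth along $M$. Let $u$ be a unit section of $W$. Put $g=f+\varepsilon f'$ and $Y=g\otimes u$, where $\varepsilon=\pm1$. Then $AY=\varepsilon\rho Y$. Differentiating $\ip{f\otimes u}N=\ip{f'\otimes u}N=0$ along $Y$ shows that the $\cQ^\perp$-component of $\hat\nabla_YY$ is $\varepsilon\rho\,g\otimes(n^1+\varepsilon n^2)$. Since $\rho$ is constant, (\ref{eq:codazzi}) gives
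\[
\ip{\hat R(Y,X)Y}N=\ip{\hat\nabla_YY}{\varepsilon\rho X-AX}.
\]
Insert (\ref{eq:quadric}) and (\ref{eq:AX}), and divide by $\rho^2$. The result is
\[
\ip{x+\varepsilon x'}{n_1+\varepsilon n_2}=\ip{x'}{n^2}+\varepsilon\ip{x'}{n^1}+2\varepsilon\ip x{n_2}.
\]
The part even in $\varepsilon$ says $\ip{x'}{n^2}=\ip XN=0$, so $x'$ lies in a fixed line. If $x'=0$, then $\ip x{n_1}=0$, and the odd part gives $\ip x{n_2}=0$, so $X=0$. Hence $\dim(E\cap\cQ^\perp)\leq1$. By symmetry $\dim(F\cap\cQ^\perp)\leq1$. But these two spaces span the three-dimensional space $TM\cap\cQ^\perp$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:xi}
If $\hat M$ is Hermitian and one of $E,F$ is $\R\xi$, then $\hat M=Q^m$ and $N$ is principal.
\end{lemma}
\begin{proof}
Let $B$ be the component of $A\xi$ in $\cC$. By (\ref{eq:split}) and (\ref{eq:gauss}),
\begin{equation}\label{eq:xi}
(\hat R(X,Y)\xi)^\top=\ip BXAY-\ip BYAX,\qquad X,Y\in\cC .
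\end{equation}
The operator $\hat R(X,Y)$ commutes with $J$, so it preserves $\cC$ exactly when this vector is zero. Consider the $J$-invariant space
\[
\cC'=\{X\in\cC:\hat R(X,\cC)\cC\subset\cC\}.
\]
Suppose $\cC'\neq\cC$. Then $B\neq0$. The left side of (\ref{eq:xi}) vanishes for $X,Y\in\cC^+$, so $A$ vanishes on $\cC\cap\{B,JB\}^\perp$. By (\ref{eq:xi}), this space is contained in $\cC'$, and hence equal to it.

For $X\in\cC'$, the operator $\hat R(X,B)$ is a derivation of $\hat R$ that preserves $\cC$. So it preserves $\cC'$, and $\ip{\hat R(X,B)X}B=0$. This gives $[X,B]=0$. Thus $\ad B$ has rank at most three on $V$. On the other hand, choose $v\in\cO$ with $\ip vB\neq0$. By Lemma~\ref{lem:curv}(a), $\ad B$ is injective on $V_{\geq1}$, which has dimension $d+1\geq4$. This is a contradiction.

So $\cC$ is a Lie triple system of codimension two, and $\hat M=Q^m$ by Theorem~\ref{thm:bo}(b). In suitable orthonormal bases, $N=\cos s\,f\otimes e_1+\sin s\,f'\otimes e_2$. The vectors $X=f\otimes e_3$ and $Z=-\sin s\,f\otimes e_1+\cos s\,f'\otimes e_2$ lie in $\cC$. Hence
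\[
0=\ip{\hat R(Z,X)X}N=-c\sin s\cos s,
\]
and $N$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By the last three lemmas, the conclusion holds on a dense subset of the open set where $S$ is not scalar. It extends to that whole set by continuity.
\end{proof}

\section{Hypersurfaces with harmonic Weyl tensor in $\hat M$}

A real hypersurface in a K\"ahler manifold is \emph{ruled} if $A\cC\subset\R\xi$. Equivalently, $\cC$ is integrable and its leaves are totally geodesic in the ambient space.

\begin{theorem}\label{thm:codazzi}
Let $M$ be a connected hypersurface in an admissible space $\hat M$ that is not a complex space form, and let $S$ be a Codazzi tensor on $M$.
\begin{enumerate}
\item[(i)] If $\hat M$ is not $Q^m$ or its dual, then $S$ is a constant multiple of $\mathbb I$.
\item[(ii)] If $\hat M$ is $Q^m$ or its dual, then the open set where $S$ is not scalar is ruled. On this set $S=\lambda\mathbb I+\mu\,\xi\otimes\eta$, with $d\lambda=0$ and $d(\mu\eta)=0$. Conversely, every tensor of this form on a ruled hypersurface is Codazzi.
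\end{enumerate}
\end{theorem}
\begin{proof}
The tensor $S$ is compatible, and $\lambda\mathbb I$ is Codazzi only if $d\lambda=0$. So (i) follows from Theorem~\ref{thm:comp}. In (ii), that theorem gives $S=\lambda\mathbb I+\mu\,\xi\otimes\eta$ with $\mu\neq0$. For such a tensor the Codazzi condition is
\[
(X\lambda)Y-(Y\lambda)X+d(\mu\eta)(X,Y)\xi+\mu\{\eta(Y)\phi AX-\eta(X)\phi AY\}=0 .
\]
For $X,Y\in\cC$, its component in $\cC$ gives $d\lambda|_\cC=0$. For $X\in\cC$ and $Y=\xi$, it gives $\mu\phi AX=(\xi\lambda)X$. As $\phi A$ has trace zero on $\cC$, we get $\xi\lambda=0$ and $\phi A\cC=0$. What remains of the equation is $d(\mu\eta)=0$. The same formula proves the converse.
\end{proof}

\begin{lemma}\label{lem:semi}
Let $M$ and $\hat M$ be as in Theorem~\ref{thm:codazzi}. A smooth symmetric tensor field $S$ that commutes with all $R(X,Y)$ is scalar at every point.
\end{lemma}
\begin{proof}
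By the Bianchi identity, $S$ is compatible. If it is not everywhere scalar, then it is not scalar at some point of $M_0$. At that point Theorem~\ref{thm:comp} gives $N=f\otimes e$ and shows that $\R\xi$ is an eigenspace of $S$. So $R(X,Y)\xi=0$ for all $X,Y$. But for $X\in Jf\otimes e^\perp$, Lemma~\ref{lem:kernel}(b) and (\ref{eq:quadric}) give $R(X,\xi)\xi=cX$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a connected hypersurface in an admissible space $\hat M$, for instance in any simply connected irreducible symmetric space of nonconstant curvature and dimension at least $13$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ has harmonic Weyl tensor;
\item[(b)] $M$ has harmonic curvature;
\item[(c)] $M$ is Ricci semi-symmetric;
\item[(d)] $M$ is Einstein;
\item[(e)] $M$ is an open part of a hypersurface of type $(A)$, $(B)$ or $(C)$ in Theorem~\ref{thm:np}.
\end{enumerate}
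\end{theorem}
\begin{proof}
The equivalence of (d) and (e) is Theorem~\ref{thm:np}. Clearly (d) implies (b) and (c). Also (b) implies (a), since harmonic curvature forces constant scalar curvature. It remains to derive (d) from (a) and from (c). By Theorem~\ref{thm:kns}, we may assume that $\hat M$ is not a complex space form. By Schur's lemma, it suffices to show that $\Ric$ is scalar at every point. Under (c), this is Lemma~\ref{lem:semi}.

Assume (a), and suppose that $\Ric$ is not scalar at some point. By Theorems~\ref{thm:comp} and \ref{thm:codazzi}, $\hat M$ is $Q^m$ or its dual. Moreover, at that point $N=f\otimes e$, $A\cC\subset\R\xi$, and $\Ric$ is scalar on $\cC$. If $X\in\cC$ is a unit vector orthogonal to $A\xi$, then $AX=0$. So (\ref{eq:gauss}) gives
\[
\ip{\Ric X}X=\hat\rho-\ip{\hat R(X,N)N}X,
\]
where $\hat\rho$ is the Einstein constant of $\hat M$. Such vectors $X$ exist in both $f\otimes e^\perp$ and $Jf\otimes e^\perp$. By (\ref{eq:quadric}), the corresponding values are $\hat\rho-c$ and $\hat\rho$. This is a contradiction.
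\end{proof}

\begin{corollary}
An admissible space of compact type and rank at least two contains no hypersurface with harmonic Weyl tensor and no Ricci semi-symmetric hypersurface.
\end{corollary}

\begin{remark}
This includes $G_2(\C^{m+2})$, $m\geq3$, and $Q^m$, $m\geq5$. In these spaces the Hopf condition and the additional hypotheses of \cite{suh1,suh2} are therefore unnecessary, and no hypersurface has harmonic curvature.
\end{remark}

A hypersurface is \emph{semi-parallel} if $A$ commutes with all $R(X,Y)$. Loo \cite{loo} proved that there is no such hypersurface in $G_2(\C^{m+2})$, $m\geq3$. In general, Lemma~\ref{lem:semi} gives $A=\lambda\mathbb I$. Since $\hat M$ is Einstein, the trace of (\ref{eq:codazzi}) gives $d\lambda=0$. By (\ref{eq:codazzi}) again, the tangent spaces of $M$ are Lie triple systems, contrary to Theorem~\ref{thm:bo}(b). This proves

\begin{corollary}
An admissible space that is not a complex space form contains no semi-parallel hypersurface.
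\end{corollary}

\end{document}
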